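\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title{How unbalanced must a circle of given radius be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a black and white coloring of the unit cells of the plane, and let
$D(f,t)$ be the largest excess of one color on a full circle of radius $t$.
Kolountzakis and Parissis proved that one of $D(f,t)$, $D(f,2t)$ is at least
$c\sqrt t$, and left open the case of a single radius. We show that their
bound fails for every large single radius: there is a coloring with
$$D(f,t)\le \sqrt t\,(\log t)^{-1/4000}.$$
On the other hand, every coloring satisfies
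$D(f,t)\ge\sqrt{\rho(f)t}\,(\log t)^{-11}$, where $\rho(f)$ is the length per
unit area of the boundary between the colors. In particular, each fixed
coloring obeys the square root law at all large radii, up to a power of the
logarithm.
\end{abstract}

\maketitle

Let $Q=[0,1)^2$, and divide the plane into the cells $n+Q$, $n\in\Z^2$. We
identify a bounded sequence $z$ on $\Z^2$ with the step function equal to
$z(n)$ on $n+Q$, and we call it a \emph{coloring} if all its values are
$\pm1$. Its discrepancy with respect to the circles $C(x,t)$ of radius $t$ is
\begin{equation}\label{def}
D(z,t)=\sup_{x\in\R^2}\Big|\int_{C(x,t)}z\,ds\Big|
=\sup_{x\in\R^2}|z*\sigma_t(x)|,
\end{equation}
where $\sigma_t$ is arc length on $C(0,t)$.

Kolountzakis \cite{K} proved that every coloring has arbitrarily long segments
whose discrepancy is at least a constant times the square root of their
length. Iosevich and Kolountzakis \cite{IK} proved the same for circular arcs,
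and asked about full circles. Kolountzakis and Parissis \cite{KP} then showed
that
\begin{equation}\label{kp}
\max\{D(f,t),\,D(f,2t)\}\ge c\sqrt t
\end{equation}
for every coloring $f$ and every $t\ge1$, with an absolute constant $c>0$. As
in Montgomery's theorem on point sets and discs (\cite{Mo}, Chapter 6), the
second radius serves to avoid the zeros of a Bessel function. For one
prescribed radius the method of \cite{KP} produces only an arc. The existence
of a full circle of radius exactly $t$ with large discrepancy is left open
there. See \cite{KP}, Section 4.

We shall prove that the second radius in \eqref{kp} cannot be dropped for any
large $t$. We also prove a single radius bound which loses a power of
$\log t$. It involves the density of the boundary between the colors,
\begin{equation}\label{rho}
\rho(f)=\limsup_{N\to\infty}\frac{E_N(f)}{(2N)^2},
\end{equation}
where $E_N(f)$ counts the pairs of cells in $[-N,N)^2$ which share an edge and
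have different colors.

Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ are positive and
absolute, and need not be the same at each occurrence. The radius $t$ is always
assumed to exceed a sufficiently large absolute constant $t_0$.

\begin{theorem}\label{upper}
For every $t\ge t_0$ there is a coloring $f$ such that
\begin{equation}
D(f,t)\le\frac{\sqrt t}{(\log t)^{1/4000}}.
\end{equation}
It can be chosen so that $\rho(f)\ge1/\log t$.
\end{theorem}

\begin{theorem}\label{lower}
For every $t\ge t_0$ and every coloring $f$,
\begin{equation}
D(f,t)\ge\frac{\sqrt{\rho(f)\,t}}{(\log t)^{11}}.
\end{equation}
\end{theorem}

Thus, among the colorings with $\rho(f)\ge1/\log t$, the least discrepancy at
radius $t$ lies between $\sqrt t(\log t)^{-12}$ and
$\sqrt t(\log t)^{-1/4000}$. The examples below indicate what the two theorems
have to contend with. In them, and later, we use the classical asymptotics of
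$\widehat\sigma_t(\xi)=2\pi tJ_0(2\pi t|\xi|)$. Put
$\delta(R)=\operatorname{dist}(R,\frac34+\Z)$. Then
\begin{equation}\label{decay}
|\widehat\sigma_t(\xi)|\le C\sqrt{t/|\xi|}
\end{equation}
for all $\xi\ne0$, and if $R=2t|\xi|\ge1$, then
\begin{equation}\label{bessel}
\frac{ct}{\sqrt R}\Big(\delta(R)-\frac CR\Big)\le|\widehat\sigma_t(\xi)|
\le\frac{Ct}{\sqrt R}\Big(\delta(R)+\frac1R\Big).
\end{equation}

\begin{example}\label{chess}
Let $\kappa(n)=(-1)^{n_1+n_2}$ be the ordinary chessboard. Lemma \ref{steps}
below gives $D(\kappa,t)\le C\sqrt t$. The reverse inequality also holds.
Indeed, $\kappa$ has nonzero Fourier coefficients at both $(\frac12,\frac12)$
and $(\frac32,\frac32)$. Since $3\delta(R)+\delta(3R)\ge\frac12$, at one of
these points $|\widehat\sigma_t|\ge c\sqrt t$.
\end{example}

\begin{example}
If shades of gray are allowed, the discrepancy can be very small. Let
$z(n)=\cos(2\pi\xi\cdot n)$, where $2\pi t|\xi|$ is the first zero of $J_0$.
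By Lemma \ref{steps}, $D(z,t)\le C/\sqrt t$. The difficulty in Theorem
\ref{upper} is to reach the values $\pm1$ without creating the third harmonics
seen in Example \ref{chess}.
\end{example}

\begin{example}\label{zero}
Suppose that $\rho(f)=0$, so that Theorem \ref{lower} says nothing. If every
$L\times L$ square of cells contained both colors, we would have
$\rho(f)\ge L^{-2}$. Hence $f$ has arbitrarily large monochromatic squares, and
$D(f,t)=2\pi t$. Together with Theorem \ref{lower}, this shows that for every
coloring $f$, without exception, there is $c(f)>0$ such that
\begin{equation}\label{fixed}
D(f,t)\ge c(f)\sqrt t\,(\log t)^{-11}\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{example}

For Theorem \ref{upper} we construct a trigonometric polynomial which is close
to $\pm1$ on most cells, and whose frequencies all lie very near the zeros of
$\widehat\sigma_t$ (Lemma \ref{gray}). The iteration behind it is the one used
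by Nazarov and Olevskii \cite{NO} to construct indicator functions with thin
spectrum. The remaining gray cells are removed by Beck's partial coloring
method \cite{B}, in the form given by Lovett and Meka \cite{LM}, with a
chaining argument of the kind used by Matou\v sek \cite{Ma}.

Theorem \ref{lower} rests on the estimate
\begin{equation}\label{key}
\sum_{m\in\Z^2}|\widehat\chi_Q(\xi+m)|^2|\widehat\sigma_t(\xi+m)|^2
\ge\frac{ct}{(\log t)^{21}}\sum_{j=1}^2|e^{2\pi i\xi_j}-1|^2 ,
\qquad\xi\in\R^2 .
\end{equation}
The right hand side measures the difference between a coloring and its
translates, and hence the length of its boundary. This use of translates
appears in the upper bounds for Fourier transforms of indicator functions in
\cite{BCT} and \cite{IP}. To prove \eqref{key} we take integer combinations of
the values of a Bessel phase along a row of the lattice. Arguments of this type
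were used for lattice points in balls by Parnovski and Sobolev \cite{PS}, and
by Konyagin, Skriganov and Sobolev \cite{KSS}.

We need five lemmas. The first four lead to Theorem \ref{upper}, and the last
one to Theorem \ref{lower}.

\begin{lemma}\label{steps}
Let $\xi\in[-\frac12,\frac12]^2$, and let $e_\xi(n)=e^{2\pi i\xi\cdot n}$,
$n\in\Z^2$. Then
\begin{equation}
D(e_\xi,t)\le|\widehat\sigma_t(\xi)|+C|\xi|\sqrt t .
\end{equation}
\end{lemma}

The step function $e_\xi$ is the product of $e^{2\pi i\xi\cdot x}$ and a
$\Z^2$-periodic function with Fourier coefficients $\widehat\chi_Q(\xi+m)$.
Therefore
\begin{equation}\label{series}
e_\xi*\sigma_t(x)=\sum_{m\in\Z^2}\widehat\chi_Q(\xi+m)\,
\widehat\sigma_t(\xi+m)\,e^{2\pi i(\xi+m)\cdot x}
\end{equation}
in the sense of distributions. We have
\begin{equation}\label{cell}
|\widehat\chi_Q(\xi+m)|=\prod_{j=1}^2\frac{|\sin\pi\xi_j|}{\pi|\xi_j+m_j|},
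\end{equation}
with $0/0$ read as $1$. By \eqref{decay}, a term of \eqref{series} with
$m\ne0$ is at most
$$C|\xi|\sqrt t\,(1+|m_1|)^{-1}(1+|m_2|)^{-1}|m|^{-1/2}$$
in modulus, and this is summable. The left side of \eqref{series} is
continuous, because a circle meets the grid lines in a finite set. So
\eqref{series} holds at every $x$, and the lemma follows.

Write $\|P\|_*$ for the sum of the moduli of the coefficients of a
trigonometric polynomial $P$, and let $\T=\R/\Z$.

\begin{lemma}\label{poly}
Define trigonometric polynomials $P_k(\theta_1,\dots,\theta_k)$ by $P_0=0$ and
\begin{equation}\label{iter}
P_k=P_{k-1}+\tfrac12(1-P_{k-1}^2)\cos2\pi\theta_k .
\end{equation}
Every frequency $m\in\Z^k$ of $P_k$ is nonzero, satisfies $\sum|m_j|<2^k$, and
has last nonzero coordinate $\pm1$. Moreover,
\begin{equation}\label{polyest}
|P_k|\le1,\qquad 1+\|P_k\|_*\le2^{2^k},\qquad
\int_{\T^k}(1-P_k^2)\le\Big(\frac{23}{24}\Big)^k .
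\end{equation}
\end{lemma}

The statements about the frequencies follow from \eqref{iter} by induction. So
does the bound on the norm, since
$\|P_k\|_*\le\frac12(1+\|P_{k-1}\|_*)^2$. Put $P=P_{k-1}$ and
$v=\cos2\pi\theta_k$. Then
$$1-P_k=(1-P)\Big(1-\frac{1+P}2v\Big),\qquad
1+P_k=(1+P)\Big(1+\frac{1-P}2v\Big).$$
By induction all four factors are nonnegative, so $|P_k|\le1$. Multiplying the
two identities, we get
$$1-P_k^2=(1-P^2)(1-u),\qquad u=Pv+\frac{1-P^2}4v^2\in[-1,1].$$
For such $u$,
$$\sqrt{1-u}=1-\frac u2-\frac{u^2}{2(1+\sqrt{1-u})^2}
\le1-\frac u2-\frac{u^2}{12}.$$
The mean of $u$ in $\theta_k$ is $(1-P^2)/8$, and the mean of $u^2$ is at least
$P^2/2$. Hence the mean of $\sqrt{1-u}$ is at most $23/24$. It follows that
$\int\sqrt{1-P_k^2}\le(23/24)^k$, which implies the last estimate in
\eqref{polyest}.

We now fix some parameters. Let $k$ be the largest integer with
$8^{k+1}\le\log_2t$, and set
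\begin{equation}
H=2^{2^k},\qquad\eta=(23/24)^k,\qquad T=2\lceil t\rceil .
\end{equation}
With $\gamma=\log_8(24/23)=0.0204\ldots$, we have
\begin{equation}\label{param}
t^{4^{-k}}\ge H^8,\qquad H\ge2^{k+1}\ge1/\eta,\qquad
c(\log t)^{-\gamma}\le\eta\le C(\log t)^{-\gamma}.
\end{equation}
A \emph{block} will mean a $T\times T$ square in $\Z^2$.

\begin{lemma}\label{gray}
There is a sequence $q:\Z^2\to[-1,1]$ such that $D(q,t)\le C\eta\sqrt t$ and,
for every block $B$,
\begin{equation}\label{grayest}
\sum_B(1-|q|)\le4\eta T^2,\qquad\sum_Bq\kappa\ge\eta T^2-2H .
\end{equation}
\end{lemma}

For the proof, put $N_j=\lceil t^{1-4^{-j}}\rceil$ for $0\le j\le k$, and
define
\begin{equation}
\omega_j=\frac1{2t}\Big(N_j,\sqrt{3N_j/2}\Big),\qquad
p(n)=P_k(\omega_1\cdot n,\dots,\omega_k\cdot n).
\end{equation}
By \eqref{param}, for $1\le j\le k$,
\begin{equation}\label{lac}
N_{j-1}/N_j\le2t^{-3\cdot4^{-j}}\le2H^{-24},\qquad|\omega_j|\le2H^{-8}.
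\end{equation}
Let $m$ be a nonzero frequency of $P_k$ or of $P_k^2$, so that
$\sum|m_i|\le H$. Let $m_j$ be its last nonzero coordinate, and write
$$\xi=\sum_im_i\omega_i=\frac1{2t}(a,b).$$
Then $a$ is an integer, and \eqref{lac} gives
\begin{equation}\label{size}
|\xi|\le2H^{-7},\qquad|a|\ge N_j-HN_{j-1}\ge\tfrac12t^{3/4}.
\end{equation}

Suppose first that $m$ is a frequency of $P_k$. Then $m_j=\pm1$, and since
$\widehat\sigma_t$ is even we may take $m_j=1$. Put
$\epsilon=H\sqrt{N_{j-1}/N_j}$, so that $1/N_j\le\epsilon\le2H^{-11}$. We have
$a=N_j(1+O(\epsilon))$ and $b^2=\frac32N_j(1+O(\epsilon))$. Consequently
\begin{equation}
2t|\xi|=\sqrt{a^2+b^2}=a+\frac{b^2}{2a}+O\Big(\frac{b^4}{a^3}\Big)
=a+\frac34+O(\epsilon).
\end{equation}
Since $a$ is an integer, \eqref{bessel} yields
\begin{equation}
|\widehat\sigma_t(\xi)|\le\frac{Ct\epsilon}{\sqrt{N_j}}
=\frac{CHt\sqrt{N_{j-1}}}{N_j}\le CH\sqrt t\;t^{-4^{-j}}\le CH^{-7}\sqrt t .
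\end{equation}
We sum over $m$, using Lemma \ref{steps}, \eqref{size} and $\|P_k\|_*\le H$,
and obtain
\begin{equation}\label{dp}
D(p,t)\le CH^{-6}\sqrt t\le C\eta\sqrt t .
\end{equation}
Also $|\xi|\le\frac14$, so
$|\sum_Be_\xi\kappa|\le|\cos\pi\xi_1\cos\pi\xi_2|^{-1}\le2$. Hence
\begin{equation}\label{pk}
\Big|\sum_Bp\kappa\Big|\le2H .
\end{equation}

Next let $m$ be a nonzero frequency of $P_k^2$. Summing a geometric series in
$n_1$ and using \eqref{size}, we get $|\sum_Be_\xi|\le Tt/|a|\le2Tt^{1/4}$.
By \eqref{polyest} and \eqref{param},
\begin{equation}\label{mass}
\sum_B(1-p^2)\le\eta T^2+2H^2Tt^{1/4}\le2\eta T^2 .
\end{equation}
Finally, take $q=(1-\eta)p+\eta\kappa$. Then $|q|\le1$ and
$1-|q|\le1-p^2+2\eta$. The lemma now follows from \eqref{dp}, \eqref{pk},
\eqref{mass} and the bound $D(\kappa,t)\le C\sqrt t$.

The next lemma says that a small proportion of gray cells can be made black or
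white at a cost much smaller than $\sqrt t$. Sequences defined on a subset of
$\Z^2$ are extended by zero.

\begin{lemma}\label{round}
Let $Y\subset\Z^2$ have $K$ elements, and let $y\in[-1,1]^Y$. Then there is
$z\in\{-1,1\}^Y$ such that
\begin{equation}\label{roundest}
D(z-y,t)\le C\sqrt t\,\Big(\frac K{t^2}\Big)^{1/32},\qquad
\Big|\sum_Y(z-y)\Big|\le C\sqrt K .
\end{equation}
\end{lemma}

We use the partial coloring theorem of Lovett and Meka \cite{LM}. Suppose that
finitely many vectors $v\in\R^K$ and numbers $\lambda_v\ge0$ satisfy
\begin{equation}\label{lm}
\sum_ve^{-\lambda_v^2/16}\le K/16 .
\end{equation}
Then for every $y\in[-1,1]^K$ and every small $\epsilon>0$ there is
$y'\in[-1,1]^K$ such that $|\langle y'-y,v\rangle|\le\lambda_v\|v\|$ for all
$v$, and at least $K/2$ coordinates of $y'$ have modulus at least
$1-\epsilon$. Here $\|\cdot\|$ is the Euclidean norm. By compactness, the same
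is true with $\epsilon=0$ and with countably many vectors.

Let $w_x\in\R^Y$ be the vector whose $n$th coordinate is the length of
$C(x,t)\cap(n+Q)$. It depends continuously on $x$, and its coordinates are at
most $4$. In particular $\|w_x\|^2\le Ct$. We claim that
\begin{equation}\label{holder}
\|w_x-w_{x'}\|^2\le Ct\sqrt h\qquad\text{if }|x-x'|\le h\le1,
\end{equation}
and that
\begin{equation}\label{fourth}
\sum_{x\in2^{-j}\Z^2}\|w_x\|^4\le C4^jtK^{3/2},\qquad j\ge0 .
\end{equation}

The left side of \eqref{holder} is at most a constant times the length of the
part of $C(x,t)$ within distance $h$ of the grid lines. For the vertical lines
this length is $2t\int_E(1-s^2)^{-1/2}ds$, where
$$E=\{s\in[-1,1]:\operatorname{dist}(x_1+ts,\Z)\le h\}.$$
The integral is at most $C\sqrt{|E|}$, and $|E|\le Ch$. The horizontal lines
are treated in the same way, and \eqref{holder} follows.

For \eqref{fourth}, let $U$ be the set of points within distance $1$ of $Y+Q$,
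so that $|U|\le9K$. Then $\|w_x\|^2\le4\,\chi_U*\sigma_t(x')$ whenever
$|x'-x|\le1$. We square this, average over the square of side $2^{-j}$ centered
at $x$, and sum over $x$. This bounds the left side of \eqref{fourth} by
$16\cdot4^j\|\chi_U*\sigma_t\|_{L^2}^2$. By \eqref{decay} and Plancherel's
theorem, splitting the integral at $|\xi|=K^{-1/2}$,
$$\|\chi_U*\sigma_t\|_{L^2}^2
\le Ct\int\frac{|\widehat\chi_U(\xi)|^2}{|\xi|}\,d\xi
\le Ct\big(|U|^2K^{-1/2}+K^{1/2}|U|\big)\le CtK^{3/2}.$$
This proves the claim.

Let $x^{(j)}$ be the point of $2^{-j}\Z^2$ obtained by rounding down the
coordinates of $x$. Let $V_0$ be the family of nonzero vectors $w_x$,
$x\in\Z^2$. For $j\ge1$, let $V_j$ be the family of nonzero vectors
$w_x-w_{x^{(j-1)}}$, $x\in2^{-j}\Z^2$. Each point of $2^{-(j-1)}\Z^2$ occurs
four times as $x^{(j-1)}$, so \eqref{holder} and \eqref{fourth} give
\begin{equation}
\sum_{v\in V_j}\|v\|^{16}\le C(t2^{-j/2})^6\,4^jtK^{3/2}=C2^{-j}t^7K^{3/2}.
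\end{equation}
For $v\in V_j$ put $\lambda_v=\Delta_j/\|v\|$, where
$$\Delta_j=C_02^{-j/32}\big(t^7K^{1/2}\big)^{1/16}
=C_02^{-j/32}\sqrt t\,(K/t^2)^{1/32}.$$
Since $e^{-\lambda^2/16}\le C\lambda^{-16}$, a large absolute constant $C_0$
makes
$$\sum_{j\ge0}\sum_{v\in V_j}e^{-\lambda_v^2/16}
\le CC_0^{-16}K\sum_{j\ge0}2^{-j/2}\le K/32 .$$
We add the vector $(1,\dots,1)$ with $\lambda=8$. As $e^{-4}<1/32$, condition
\eqref{lm} holds, and we obtain a point $y'$ as above. For every $x\in\R^2$,
$$w_x=w_{x^{(0)}}+\sum_{j\ge1}(w_{x^{(j)}}-w_{x^{(j-1)}}),$$
so $D(y'-y,t)\le\sum_j\Delta_j$. Thus $y'$ satisfies both estimates
\eqref{roundest}, and at most $K/2$ of its coordinates differ from $\pm1$. We
repeat the argument on these coordinates, and continue until none are left. The
errors are bounded by geometric series, and Lemma \ref{round} follows.

\begin{lemma}\label{row}
Let $u,y\in[-\frac12,\frac12]$ and $\phi(s)=2t\sqrt{s^2+y^2}$. There is an
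integer $m$ such that
\begin{equation}
1\le|m|\le C(\log t)^3,\qquad\delta(\phi(m+u))\ge c(\log t)^{-6}.
\end{equation}
\end{lemma}

Put $A=ty^2$, and note that $0\le\phi(s)-2t|s|\le A/|s|$. Suppose first that
$A<1000$. Take $n=20000$ and
$$X=2\phi(n+u)+2\phi(-n+u)-\phi(2n+u)-\phi(-2n+u).$$
The terms $2t|s|$ cancel, so $|X|\le4A/(n-\frac12)<\frac14$. If all four values
of $\phi$ were within $\frac1{30}$ of $\frac34+\Z$, then $X$ would be within
$\frac15$ of $\frac12+\Z$, which is impossible. So one of $m=\pm n,\pm2n$ will
do.

Now suppose that $A\ge1000$. Let $r=\lceil\log t\rceil$ and $M=r^3$. We use the
pigeonhole argument of Bloch and P\'olya \cite{BP}. There are $2^M$ subsets $I$
of $\{0,\dots,M-1\}$, while the vector $(\sum_{i\in I}i^l)_{0\le l<r}$ takes at
most $M^{r^2}<2^M$ values. Two subsets therefore give the same vector. We
subtract the corresponding polynomials $\sum_{i\in I}\zeta^i$ and divide by a
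power of $\zeta$. This produces a polynomial $S(\zeta)$ of degree less than
$M$, with coefficients $0,\pm1$ and $S(0)=\pm1$, which vanishes to order at
least $r$ at $\zeta=1$. It satisfies
\begin{equation}\label{S}
\tfrac12\le|S(\zeta)|\le\tfrac32\quad(0\le\zeta\le\tfrac13),\qquad
|S(e^{-x})|\le\frac{M^{r+1}x^r}{r!}\quad(x\ge0),
\end{equation}
the second bound by Taylor's formula. For $s\ge2$ define
$$G(s)=A\int_0^\infty S(e^{-x})^2e^{-sx}\,dx .$$
By \eqref{S}, $G(s)\ge A3^{-s}/(4s)$, while the range $x\ge4$ contributes at
most $9Ae^{-4s}/(4s)$. Hence the range $x\ge4$ accounts for less than one tenth
of $G(s)$. In particular
\begin{equation}\label{ratio}
G(s+1)\ge\tfrac9{10}e^{-4}G(s)\ge G(s)/100 .
\end{equation}
The lower bound for $G$ gives $G(3+u)>\frac12$, because $A\ge1000$. For
$s\ge6M$, the second estimate in \eqref{S} gives
$$G(s)\le\frac{AM^2}s\Big(\frac{2M}s\Big)^{2r}\le tM9^{-r}\le\frac Mt<\frac12 .$$
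By \eqref{ratio}, there is an integer $n$ with $4\le n\le6M+1$ and
$\frac1{200}\le G(n+u)\le\frac12$.

Write $S(\zeta)^2=\sum c_i\zeta^i$, and put $X=\sum c_i\phi(n+u+i)$. The $c_i$
are integers with $\sum c_i=\sum ic_i=0$ and $\sum|c_i|\le M^2$. A standard
Laplace transform gives, for $s>0$,
\begin{equation}
\phi(s)=2ts+A\int_0^\infty\psi(yx)e^{-sx}\,dx,
\end{equation}
where
$$\psi(v)=\frac{2J_1(v)}v=\frac2\pi\int_{-1}^1\cos(vw)\sqrt{1-w^2}\,dw .$$
The linear term cancels in $X$, and we are left with
$$X=A\int_0^\infty\psi(yx)\,S(e^{-x})^2e^{-(n+u)x}\,dx .$$
We have $|\psi|\le1$ and $\psi(v)\ge1-v^2/8$, so that $\psi(yx)\ge\frac12$ for
$0\le x\le4$. It follows that $\frac14G(n+u)\le X\le G(n+u)$, and so
$\frac1{800}\le X\le\frac12$. On the other hand, since $\sum c_i=0$,
$$\operatorname{dist}(X,\Z)\le M^2\max_i\delta(\phi(n+u+i)).$$
Thus some $m$ with $4\le m\le8M$ has $\delta(\phi(m+u))\ge1/(800M^2)$, as
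required.

\section*{Proof of Theorem \ref{upper}}

Let $q$ be given by Lemma \ref{gray}, and put $\tau=\sqrt\eta$. We partition
$\Z^2$ into blocks and turn $q$ into a coloring on each block $B$ separately,
in two steps.

The first step deals with the cells where $q$ is already close to $\pm1$. For
$\alpha,\beta\in\{-1,1\}$ let
$$Y_{\alpha\beta}=\{n\in B:\alpha q(n)\ge1-\tau,\ \kappa(n)=\beta\}.$$
On this set we can write
\begin{equation}\label{rescale}
q=\alpha\Big(1-\tau\,\frac{1+y}2\Big),\qquad y\in[-1,1]^{Y_{\alpha\beta}} .
\end{equation}
Replace $y$ in \eqref{rescale} by the signs $z$ given by Lemma \ref{round}.
Doing this on all four sets, and leaving the rest of $B$ unchanged, we obtain
$q':B\to[-1,1]$. By \eqref{roundest} and \eqref{grayest},
\begin{equation}\label{step1}
D((q'-q)\chi_B,t)\le C\tau\sqrt t,\qquad\Big|\sum_B(q'-q)\kappa\Big|\le CT,
\end{equation}
and
\begin{equation}
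\sum_B(1-|q'|)\le4\eta T^2+CT\le5\eta T^2 .
\end{equation}
At every point of $B$, the number $1-|q'|$ is either zero or at least $\tau$.
Therefore $q'\ne\pm1$ at no more than $5\tau T^2$ points.

In the second step we divide these points into two sets according to the sign
of $\kappa$, and apply Lemma \ref{round} to $q'$ on each set. The result is a
coloring $f$ of $B$. Together with \eqref{step1}, this gives
\begin{equation}\label{step2}
D((f-q)\chi_B,t)\le C\tau^{1/32}\sqrt t,\qquad
\Big|\sum_B(f-q)\kappa\Big|\le CT .
\end{equation}

We have now defined $f$ on all of $\Z^2$. A circle of radius $t$ meets the
cells of at most four blocks. Hence, by Lemma \ref{gray}, \eqref{step2} and
\eqref{param},
\begin{equation}
D(f,t)\le C\eta\sqrt t+C\eta^{1/64}\sqrt t\le C\sqrt t\,(\log t)^{-\gamma/64}.
\end{equation}
Since $\gamma/64>1/4000$, this is the required bound.

It remains to estimate $\rho(f)$. By \eqref{grayest} and \eqref{step2},
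$\sum_Bf\kappa\ge\eta T^2/2$ on each block of the partition. Cut $B$ into
horizontal dominoes. A monochromatic domino contributes nothing to this sum,
and any other contributes at most $2$. So at least $\eta T^2/4$ dominoes carry
both colors, and $\rho(f)\ge\eta/4\ge1/\log t$. \qed

\section*{Proof of Theorem \ref{lower}}

We first verify \eqref{key}. Both sides are periodic, so let
$\xi\in[-\frac12,\frac12]^2$. Take the integer $m$ given by Lemma \ref{row} for
$(u,y)=\xi$, and put $\xi'=\xi+(m,0)$. Then $t\le2t|\xi'|\le Ct|m|$, so
\eqref{cell} and \eqref{bessel} give
$$|\widehat\chi_Q(\xi')|\,|\widehat\sigma_t(\xi')|
\ge\frac{c\,|\sin\pi\xi_1|}{|m|}\sqrt{\frac t{|m|}}\;(\log t)^{-6}
\ge\frac{c\sqrt t\,|e^{2\pi i\xi_1}-1|}{(\log t)^{21/2}} .$$
The same argument applies with the two coordinates exchanged, and \eqref{key}
follows.

Let $N>t$ be an integer, and let $f_N$ equal $f$ on $[-N,N)^2$ and zero
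elsewhere. Then $\widehat{f_N}=Z\widehat\chi_Q$, where
$Z(\xi)=\sum_nf_N(n)e^{-2\pi in\cdot\xi}$ is periodic. Put $h_1=(1,0)$ and
$h_2=(0,1)$. By Plancherel's theorem, \eqref{key} and Parseval's identity,
\begin{align}
\|f_N*\sigma_t\|_{L^2}^2
&=\int_{[-\frac12,\frac12]^2}|Z(\xi)|^2\sum_{m\in\Z^2}
|\widehat\chi_Q(\xi+m)|^2|\widehat\sigma_t(\xi+m)|^2\,d\xi\notag\\
&\ge\frac{ct}{(\log t)^{21}}\sum_{j=1}^2\|f_N(\cdot+h_j)-f_N\|_{L^2}^2
\ge\frac{ct\,E_N(f)}{(\log t)^{21}} .\label{below}
\end{align}
If $C(x,t)$ lies in $[-N,N)^2$, then $|f_N*\sigma_t(x)|\le D(f,t)$. The other
circles which meet this square have their centers in a set of area at most
$CtN$, and for them $|f_N*\sigma_t(x)|\le2\pi t$. Hence
\begin{equation}\label{above}
\|f_N*\sigma_t\|_{L^2}^2\le(2N)^2D(f,t)^2+Ct^3N .
\end{equation}
We compare \eqref{below} with \eqref{above}, divide by $(2N)^2$, and let
$N\to\infty$. The result is
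$$D(f,t)^2\ge c\,\rho(f)\,t\,(\log t)^{-21},$$
which proves the theorem. \qed

\begin{remark}
No attempt has been made to optimize the exponents $1/4000$ and $11$. The
coloring in Theorem \ref{upper} depends on $t$. This is enough to rule out a
single radius version of \eqref{kp}, whose constant is absolute, but we do not
know whether one fixed coloring can have $\liminf D(f,t)/\sqrt t=0$. In the
other direction, the constant in \eqref{fixed} depends on $f$ through
$\rho(f)$, and we do not know whether it can be made absolute.
\end{remark}

\end{document}
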